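# First order transitions at the odd Mott lobes of spin-1/2 bosons in a two-dimensional optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-species bosonic Hubbard model with interconversion on the square lattice, when unlike particles repel more strongly than like ones. Mean-field theory and quantum Monte Carlo simulations have found first order transitions in this model only at the even Mott lobes. We prove that, for every ratio $0<U_2/U_0<1$ and all sufficiently small hopping $t$, the ground state density is discontinuous at both edges of every odd lobe, including the lobe of density one. The position and the size of the jump are obtained to leading order. The size is proportional to $[(t/U_0)\ln(U_0/t)]^{1/2}$. The transition is driven by the zero-point energy of the spins, which is absent from single-site mean-field theory.

## I. Introduction

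Bosons with internal states in an optical lattice combine the physics of the Mott transition with that of quantum magnetism. One consequence is that the transition between the Mott insulator (MI) and the superfluid (SF) can become discontinuous. A simple setting for this effect is the spin-1/2 model of Krutitsky and Graham [1], with on-site repulsion $U_0$ and a spin-dependent coupling $U_2$.

De Forges de Parny, Hébert, Rousseau, Scalettar and Batrouni [2] studied this model on the square lattice with mean-field theory (MFT) and quantum Monte Carlo (QMC) simulations. For small $U_2>0$ they found a first order transition near the tip of the $\rho=2$ lobe. They concluded that the transitions are continuous in the other cases, in particular for odd lobes. Work on the equivalent two-component Bose-Hubbard model supports this distinction between even and odd fillings. First order transitions at even filling appear in a classical current model [3], in the Gutzwiller approximation [4] and in QMC, which also locates the tricritical points [5]. Later simulations again found a continuous transition at $\rho=1$ [6].

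A different source of discontinuities is known from doped antiferromagnets. A mobile hole favors a ferromagnetic background [7], and variational and numerical arguments suggest that holes then separate into a ferromagnetic liquid [8]. QMC shows such a separation for the bosonic $t$-$J$ model with antiferromagnetic Ising exchange [9]. These arguments do not prove a singularity in the thermodynamic limit. Rigorous results exist for the spinless Mott phase [10] and for the Gutzwiller functional [11]. The usual rigorous tool for first order transitions, quantum Pirogov-Sinai theory [12], perturbs around classical ground states. It does not cover the gapless phases expected here.

In this paper we prove that the odd lobes of the spin-1/2 model have first order transitions. The result holds for the full Hamiltonian, with no occupation cutoff, at any fixed $0<U_2/U_0<1$. This includes the value $0.1$ used in Ref. [2]. The mechanism is that of Refs. [7,8], although the insulator is now an easy-plane ferromagnet. The main task is to turn an approximate comparison of energies into an exact discontinuity.

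Section II introduces the model and a probabilistic description of its states. Section III states the result and proves it. Section IV summarizes it and lists what is left open.

## II. Spin-1/2 Model

On a periodic square lattice $\mathbb T$, the Hamiltonian of Ref. [2] is

$$
\mathcal H=-t\sum_{\sigma,\langle xy\rangle}(a^\dagger_{\sigma x}a_{\sigma y}+{\rm h.c.})-\mu\sum_x n_x+\sum_x\Big[\frac{U_0}{2}\sum_\sigma n_{\sigma x}(n_{\sigma x}-1)+(U_0+U_2)n_{0x}n_{\Lambda x}+\frac{U_2}{2}(a_{0x}^{\dagger2}a_{\Lambda x}^2+{\rm h.c.})\Big],
$$

with $\sigma=0,\Lambda$ and $n_x=n_{0x}+n_{\Lambda x}$. In the modes $(a_0\pm a_\Lambda)/\sqrt2$ the hopping keeps its form. The interaction becomes diagonal in their occupations $(n_+,n_-)$:

$$
\tfrac12U_0\,n(n-1)+\tfrac12U_2\,[(n_+-n_-)^2-n].
$$

We use this basis throughout. Let $e(\mu)$ be the ground state energy per site in the thermodynamic limit, so that the density is $\rho=-e'(\mu)$.

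Fix $0<U_2<U_0$ and an odd filling $k=2j-1$. At $t=0$ the lobe extends from $\mu_-=(k-1)U_0$ to $\mu_+=kU_0-U_2$. At $\mu_\pm$ a site has three lowest states. Two are the *spins* $\uparrow\,=(j,j-1)$ and $\downarrow\,=(j-1,j)$. The third is the *dopant*, which is $(j,j)$ at $\mu_+$ and $(j-1,j-1)$ at $\mu_-$. All other states are called *excited*. We use the following one-site variables:

- $d_x$ is the indicator of a dopant, and $q_x=\pm(n_x-k)$.
- $\sigma_x=\pm1$ on spins, and $\sigma_x=0$ otherwise.
- $V_x\ge0$ is the on-site energy at $\mu_\pm$, measured from its minimum.
- $v_x=1+n_x^2$ on excited sites, and $v_x=0$ otherwise.

The only hops that involve no excited site exchange a dopant with a spin. Their amplitude is $J=jt$ at both edges.

At second order in $t$, two neighboring spins have energy $-4j^2t^2/(U_0+U_2)$ if they are parallel, and $-2(j^2-1)t^2/(U_0+3U_2)$ in the singlet. The remaining triplet state lies below the singlet by $J_1=4j^2t^2/(U_0-U_2)$. This is the usual easy-plane exchange [13], which we write as

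$$
h^{\rm ex}_{xy}=\tfrac12e_F+J_1P^{\rm singlet}_{xy}+\tfrac12J_2\,\sigma_x\sigma_y,\qquad J_2=J_1-\frac{4j^2t^2}{U_0+U_2}+\frac{2(j^2-1)t^2}{U_0+3U_2}>0. \tag{1}
$$

Here $e_F$ is the energy per site when every spin is $|\!\rightarrow\rangle=(|\!\uparrow\rangle+|\!\downarrow\rangle)/\sqrt2$. Let $e_M$ be the ground state energy per site of $\sum h^{\rm ex}_{xy}$, and set

$$
u=e_F-e_M .
$$

To see that $u>0$, cover the lattice by dimers and put each in the state $\cos\theta\,|\!\rightarrow\rightarrow\rangle+\sin\theta\,|\!\leftarrow\leftarrow\rangle$. The energy per dimer changes by $J_2\theta+O(J_1\theta^2)$, which is negative for small $\theta<0$. Hence $u=\kappa t^2/U_0$, where $\kappa>0$ depends only on $k$ and $U_2/U_0$.

From now on $J=1$, so that $u\asymp t/U_0$. Constants $C,c>0$ depend only on $k$ and $U_2/U_0$. The symbol $o(1)$ refers to $t/U_0\to0$, uniformly in the state and the lattice size. Distances are measured in the maximum norm.

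The off-diagonal elements of $\mathcal H$ are nonpositive, so it suffices to consider wave functions $\Psi=\sqrt P$. Here $P$ is a probability distribution on configurations, which we call a *state*. We write $\langle\cdot\rangle$ for expectations in $P$. The energy $H(P)$ is convex in $P$.

For finite measures let $\mathcal D(A,B)=\sum(\sqrt A-\sqrt B)^2$ be the squared Hellinger distance. It is jointly convex and subadditive. It does not increase when the same random map, possibly with loss of mass, is applied to both measures. Differentiation and the Cauchy-Schwarz inequality give

$$
\mathcal D(A\sin^2\theta+B\cos^2\theta,\ A\sin^2\theta'+B\cos^2\theta')\le(\theta-\theta')^2\,\mathcal D(A,B). \tag{2}
$$

For a bond $xy$, let $\Gamma_{xy}(\sigma,\omega)$ be the probability that $x$ is a dopant, $y$ is the spin $\sigma$, and the other sites are in the configuration $\omega$. Define

$$
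K_{xy}=\mathcal D(\Gamma_{xy},\Gamma_{yx})+P(x\text{ dopant},\,y\text{ not a spin})+P(y\text{ dopant},\,x\text{ not a spin}).
$$

The dopant-spin exchanges have energy $K_{xy}-\langle d_x+d_y\rangle$. Let $T_{xy}$ denote all other hops on the bond. Up to a constant,

$$
H(P)=\sum_{\langle xy\rangle}(K_{xy}+T_{xy})+\sum_x\langle V_x+\nu q_x+4(q_x-d_x)\rangle,\qquad \nu=\mp(\mu-\mu_\pm)-4. \tag{3}
$$

We have $V_x\asymp v_x/u$ and $|q_x-d_x|\le Cv_x$. By Cauchy-Schwarz, $|T_{xy}|\le C\langle v_x+v_y\rangle^{1/2}$.

Finally, for $x\notin Y$ let $C_x(Y)$ be the probability that the set of dopants is $Y\cup\{x\}$. Set $C_x(Y)=0$ for $x\in Y$. Then

$$
\mathcal D(C_x,C_y)\le K_{xy}. \tag{4}
$$

This remains true if $C_x$ also records the contents of some sites other than $x$ and $y$. Equality holds if, given the recorded data, the unrecorded sites without dopants carry independent uniform spins.

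## III. Positive $U_2$ Case

### A. Phase diagram

Let $\delta$ be the small solution of $4\pi J\delta^2/\ln(1/\delta)=u$. Thus

$$
\delta\simeq\Big[\frac{\kappa}{4\pi(k+1)}\,\frac{t}{U_0}\ln\frac{U_0}{t}\Big]^{1/2}.
$$

**Theorem.** *Fix $0<U_2/U_0<1$, an odd $k\ge1$, and one of the two signs. For all sufficiently small $t/U_0$, the function $e(\mu)$ is not differentiable at a point*

$$
\mu_*=\mu_\pm\mp\Big[2(k+1)t-\frac{2u}{\delta}\,(1+o(1))\Big].
$$

*The two one-sided limits of the density at $\mu_*$ are $k+o(\delta)$ and $k\pm\delta\,(1+o(1))$.*

The scales have a simple origin. Put $\lambda=\ln(1/\delta)$ and $g=4\pi/\lambda$, so that $u=g\delta^2$. Dopants of density $n$ in an aligned background have energy $\nu n+gn^2$, as in the dilute two-dimensional Bose gas [14]. Aligning the background costs $u$. The sum $u+\nu n+gn^2$ first reaches zero at $n=\delta$ and $\nu=-2g\delta$.

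This comparison holds only up to $o(u)$, and such errors could smooth out the jump. Section III B makes the comparison local. Section III C shows how to join two states at a cost confined to their common boundary. Section III D combines the two.

### B. Nature of the two phases

We first quantify the alignment of spins by a moving dopant. The argument combines the fifteen-puzzle view of Nagaoka's theorem [15] with comparison along paths [16].

**Lemma 1.** *Let $x,y,y',y''$ be distinct random sites in a square $Q$ of side $r\ge4$. Suppose each occupies any given site with probability at most $C/r^2$. Let $\pi$ permute the contents of $y,y',y''$ cyclically. Then*

$$
\mathbb E\,\|d_x(\Psi\circ\pi-\Psi)\|^2\le C\sum_{\text{bonds in }Q}K .
$$

*Proof.* If $\mathsf S$ exchanges the contents of two neighbors $z,z'$, the definition of $K$ gives $\|d_z\Psi-\mathsf S\,d_{z'}\Psi\|^2\le K_{zz'}$. Regard the dopant at $x$ as the blank of a sliding puzzle, and mark the tiles at $y,y',y''$.

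In a $4\times4$ window, the blank and three marked tiles can be brought from any placement to any other in boundedly many moves. This is the classical solution of the fifteen puzzle, with the parity fixed on unmarked tiles [15]. The blank can therefore collect the marked tiles along horizontal and vertical lines through the four sites, and place them in one plaquette. It then circles that plaquette and retraces its walk. The net effect is $\pi$.

This walk has length at most $Cr$. It uses only bonds within distance $4$ of those lines, each a bounded number of times. The triangle and Cauchy-Schwarz inequalities bound the squared norm by $Cr$ times the sum of $K$ over these bonds. A given bond is among them with probability at most $C/r$. ∎

We now take $\nu=-2g\delta(1+o(1))$ and subtract from Eq. (3) a constant $e_M+o(u)$ per site. A *box* $b$ is any $\ell\times\ell$ square, where $M=\delta\ell^2\to\infty$ slowly. This means that estimates are proved at fixed $M$, with an error $C/M$, after which $M$ is allowed to grow slowly enough.

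Share each term of Eq. (3) equally among the boxes that contain it. This gives $H=\sum_bh_b$, with each $h_b$ convex in $P$. For a box $b$ we use the following quantities:

- $N_b$ is the number of dopants, and $\varrho_b=N_b/M$.
- $s_b\le1$ is $|\ell^{-2}\sum_{x\in b}\sigma_x|$ plus the fraction of sites that are not spins.
- $K_b$ is the sum of $K_{xy}$ over the bonds of $b$.
- ${\rm Var}_b=\sum_{x\in b}\|\varphi_x-\bar\varphi_b\|^2$, where $\varphi_x=\sqrt{C_x}$ and $\bar\varphi_b$ is its mean over $b$.

Equation (4) and the Poincaré inequality give ${\rm Var}_b\le C\ell^2K_b$.

**Lemma 2.** *There is $\epsilon=o(1)$ such that, in every state, the excess $X_b=\epsilon+h_b/u$ satisfies*

$$
X_b\ge c\,\big\langle 1_{N_b>0}(\sqrt{\varrho_b}-1)^2+\varrho_bs_b^2\big\rangle+\frac{c\,{\rm Var}_b}{u\ell^4},\qquad K_b+\sum_{x\in b}\langle V_x\rangle\le Cu\ell^2(1+X_b). \tag{5}
$$

*Proof. Removal of excited sites.* Write $\Psi=\Psi_0+\Psi_1$, where $\Psi_0$ has no excited site in $b$. Let $\mathcal V=\sum_{x\in b}V_x$. On $\Psi_1$, all other terms of $\ell^2h_b$ are bounded by $C(\ell^2+\sum v_x)\le o(1)\mathcal V$. Completing the square in $\Psi_1$ therefore replaces the coupling between the two parts by $-(1+o(1))T\mathcal V^{-1}T$ acting on $\Psi_0$.

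In this operator, two hops on disjoint bonds give zero. Two hops on distinct touching bonds give zero if the three sites are spins, since one site is left with a changed occupation. Two hops on the same spin-spin bond give $h^{\rm ex}$. All remaining terms are adjacent to a dopant, and their sum is at least $-CuN_b$, which can be absorbed in $\nu N_b$. Hence $\ell^2h_b$ is at least the expectation in $\Psi_0$ of

$$
K_b+\nu N_b+\sum_{\text{spin-spin bonds}}h^{\rm ex}-\ell^2e_M-o(u\ell^2). \tag{6}
$$

This expression conserves $N_b$, and ${\rm Var}_b$ is subadditive. We may thus treat a normalized $\Psi_0$ with fixed $N_b=N$. If $N=0$, tiling the plane with copies of $b$ shows that (6) is at least $-o(u\ell^2)$.

*Kinetic energy for few dopants.* Let $A$ be a large constant. Suppose that $1\le N\le AM$ and $K_b\le A^3u\ell^2$. Then $\ell^2K_b=o(1)$, and so ${\rm Var}_b=o(1)$. For any sets $E(Y)\subset b$ of size $o(\ell^2)$,

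$$
\sum_Y\sum_{x\in E(Y)}C_x(Y)\le2{\rm Var}_b+o(\ell^2)\|\bar\varphi_b\|^2=o(1).
$$

With probability $1-o(1)$, the dopants are therefore at distance at least $\ell/\lambda$ from each other and from the boundary of $b$.

Fix a set $Y$ with this property. The function $\psi(x)=\varphi_x(Y)$ on $b$ vanishes at the $N-1$ points of $Y\cap b$. Let $\bar\psi$ be its mean. Let $G_z$ be the zero-mean Neumann Green function of $b$, and put $G=\sum_{z\in Y\cap b}G_z$.

The function $G_z$ is a sum of four images of the Green function of the torus of side $2\ell$. The latter obeys the standard estimate $(2\pi)^{-1}\ln[\ell/(1+|x|)]+O(1)$. Therefore

$$
\|\nabla G\|^2=(N-1)(1+o(1))/g,\qquad \|G\|\le CN\ell,\qquad (\nabla\psi,\nabla G)=-(N-1)\bar\psi .
$$

It follows that

$$
\|\nabla\psi\|^2=\|\nabla(\psi+g\bar\psi G)\|^2+g(N-1)\bar\psi^2(1+o(1)).
$$

By the Poincaré inequality, the first term is at least $c\ell^{-2}\|\psi-\bar\psi\|^2-Cg^2N^2\bar\psi^2$. For the other sets $Y$ we use the Poincaré inequality alone. Summing over $Y$ gives

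$$
K_b\ge gN(N-1)/\ell^2+c\,{\rm Var}_b/\ell^2-o(u\ell^2). \tag{7}
$$

*Exchange energy for few dopants.* Under the same assumptions, take a uniformly random bond $(y_0,y)$ and uniformly random sites $y',y''$ in $b$. There is a dopant outside $\{y,y',y''\}$ with probability $1-o(1)$. Summing Lemma 1 over $x$ gives

$$
\mathbb E\|\Psi_0\circ\pi-\Psi_0\|^2\le C\ell^2K_b+o(1)=o(1).
$$

Hence $\mathbb E\langle\sigma_{y_0}\sigma_y\rangle=\mathbb E\langle\sigma_{y_0}\sigma_{y'}\rangle+o(1)=\langle s_b^2\rangle+o(1)$. By Eq. (1), the exchange energy is at least $\ell^2[e_F+cu\langle s_b^2\rangle-o(u)]$. Together with Eq. (7), this shows that (6), divided by $u\ell^2$, is at least

$$
(\varrho_b-1)^2-A/M+c\langle s_b^2\rangle+c\,{\rm Var}_b/(u\ell^4)-o(1).
$$

*Other sectors.* The exchange terms in (6) are always at least $-Cu\ell^2$. If $N\le AM$ and $K_b>A^3u\ell^2$, then $K_b$ dominates every other term for large $A$.

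If $N>AM$, retain a uniformly random subset of $N_0=\lfloor AM\rfloor$ of the dopants in $b$. The new measures $C_x$ are $N_0/N$ times images of the old ones under one random map. The derivation of Eq. (7) uses only these measures. Applied to the subset, it gives $K_b\ge\frac12Au\ell^2\varrho_b$, which again dominates. This proves the first inequality in (5), with the right side evaluated on $\Psi_0$.

The same cases give $\frac12K_b+\nu N_b\ge-Cu\ell^2$ on $\Psi_0$. Combining this with $|T_{xy}|\le\frac1{16}\langle V_x+V_y\rangle+Cu$ proves the second inequality. In particular, $\|\Psi_1\|^2\le Cu^2\ell^2(1+X_b)$. So $\Psi_1$ adds only $o(1)(1+X_b)$ to the right side of the first inequality, which is absorbed by enlarging $\epsilon$. ∎

We may assume $\epsilon\ge1/\lambda$. Next we pass to the healing length $L=\lfloor(\lambda/\delta)^{1/2}\rfloor$, for which $\ell\ll L$ and $uL^2\asymp\delta$. A *point* is a site $z$ of the sublattice $L\mathbb Z^2$. Define

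$$
W_b^\tau=(\sqrt{\varrho_b}-\tau)^2+\tau s_b^2,\qquad\tau=0,1 .
$$

This measures the deviation from the insulator ($\tau=0$) or from the liquid ($\tau=1$). Let $X(z)$ and $W^\tau(z)$ be the averages of $X_b$ and $W_b^\tau$ over the boxes within the square of half-side $3L$ centered at $z$. The smoothed local density is

$$
F_z=\frac1{\delta L^2}\sum_x\chi(x-z)\,d_x,\qquad\chi(x)=(1-|x_1|/L)_+(1-|x_2|/L)_+ .
$$

Comparing $F_z$ with a weighted average of the $\varrho_b$ gives

$$
|F_z-\tau|\le C\big[W^\tau(z)^{1/2}+W^\tau(z)+\ell/L\big]. \tag{8}
$$

**Lemma 3.** *Every state satisfies $\langle\min_\tau W^\tau(z)\rangle\le CX(z)$. If $F_z\ge1/3$ almost surely, then $\langle W^1(z)\rangle\le CX(z)$. If $F_z\le2/3$ almost surely, then $\langle W^0(z)\rangle\le CX(z)$.*

*Proof.* Among the boxes in the square, let $f$ be the fraction without dopants. Let $\bar\varrho$ and $\Sigma$ be the averages of $\varrho_b$ and of $1_{N_b>0}(\sqrt{\varrho_b}-1)^2+\varrho_bs_b^2$. Then

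$$
W^0=\bar\varrho,\qquad W^1\le C(\Sigma+f),\qquad 1-f\le2\bar\varrho+2\Sigma .
$$

Treating $\bar\varrho\ge1/4$ and $\bar\varrho<1/4$ separately gives $\min_\tau W^\tau\le C(\Sigma+\bar\varrho f)$. By Eq. (5), it remains to bound $\langle\bar\varrho f\rangle$.

Boxes shifted by at most $\ell/2$ overlap on at least a quarter of their area. For such boxes, $\ell^2\|\bar\varphi_b-\bar\varphi_{b'}\|^2\le8({\rm Var}_b+{\rm Var}_{b'})$. Let $\Phi$ be the average of the $\bar\varphi_b$. The Poincaré inequality for steps of range $\ell/2$ gives

$$
{\rm avg}_b\,{\rm avg}_{x\in b}\|\varphi_x-\Phi\|^2\le CL^2\ell^{-4}\,{\rm avg}_b{\rm Var}_b\le C\delta X(z).
$$

Removing a dopant can only increase $f$. Replacing $\varphi_x$ by $\Phi$, and then $\Phi$ by $\varphi_x$, we obtain

$$
\delta\langle\bar\varrho f\rangle\le2\sum_Yf(Y)\Phi(Y)^2+C\delta X(z)\le4\,{\rm avg}_b\,\ell^{-2}P(N_b=1)+C\delta X(z).
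$$

Equation (5) bounds $P(N_b=1)$ by $CX_b$, and $\ell^{-2}\le\delta$. This proves the first claim.

By Eq. (8), $F_z\ge1/3$ forces $W^0\ge c$, and then $W^1\le3+2W^0\le CW^0$. Likewise, $F_z\le2/3$ forces $W^0\le CW^1$. The other two claims follow. ∎

The lower bound of Lemma 2 is attained at both ends of the density range.

**Lemma 4.** *On large lattices there are states of energy $o(u)$ per site whose mean value of $q_x$ is $0$, and others for which it is $\delta(1+o(1))$.*

*Proof.* Start from a wave function without excited sites and with $\langle d_x\rangle\le\delta$. We dress it by a Schrieffer-Wolff rotation. Let $B_{xy}$ be $(V_x+V_y)^{-1}T_{xy}$, restricted to two spins. Apply the unitaries $\exp(B^\dagger_{xy}-B_{xy})$ in four layers of disjoint bonds.

These gates conserve the particle number and keep occupations bounded. Also $\|B_{xy}\|\le Cu$, and each term of $\mathcal H$ meets boundedly many gates. On expanding, the corrections are $O(u^2)$ per site, except for terms linear in $B$ that contain a hop and terms quadratic in $B$ that contain $V$. Such terms contribute $O(u\delta)$ per site when a dopant lies in their support. Otherwise they vanish unless both hops are on one bond, and then they add up to $h^{\rm ex}$. So the energy is that of (6) on the whole lattice, up to $o(u)$ per site.

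For the first state, take the ground state of $\sum h^{\rm ex}$. For the second, take independent uniform spins and a Jastrow distribution of dopants,

$$
P(Y)\propto\delta^{|Y|}\prod_{\{x,y\}\subset Y}f(x-y)^2,\qquad f(x)=\min\Big\{1,\frac{\ln(1+|x|_2)}{\ln D}\Big\},\qquad D=\frac{\delta^{-1/2}}{\lambda}.
$$

Then $C_x(Y)=\delta P(Y)\prod_{y\in Y}f(x-y)^2$. The one- and two-point densities are thus at most $\delta$ and $\delta^2$, and the density is at least $\delta(1-C\delta D^2)$. Equality in Eq. (4) gives

$$
K_{xx'}\le\delta^2\sum_y|f(x-y)-f(x'-y)|^2+C\delta^3(D/\lambda)^2 .
$$

The sum of $|\nabla f|^2$ over all bonds is $g(1+o(1))$. The energy per site is therefore at most $g\delta^2+\nu\delta+u+o(u)=o(u)$. ∎

### C. Joining two states

Let $w$ be an integer with $L/w\ge100$ bounded as $t/U_0\to0$. Let $\Omega$ be a union of squares of a grid of mesh $10w$. Let $S$ be the set of boxes within distance $12w$ of $\partial\Omega$.

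**Lemma 5.** *Let $P$ be any state, let $P'$ be translation invariant with $\langle d_x\rangle'\le2\delta$, and let $\tau\in\{0,1\}$. There is a state $Z$ with the following properties.*

*(a) On a box $b\notin S$, its one-site distributions are those of $P$ if $b\subset\Omega$, and those of $P'$ otherwise. Its energy $h_b$ is at most that of the same state.*

*(b) At each site, its means of $d_x$ and $v_x$ are at most the sums of those in $P$ and $P'$.*

*(c) With $C$ independent of $w$,*

$$
\sum_{b\in S}h_b(Z)\le Cu\sum_{b\in S}\Big[1+X_b+X_b'+\frac{L^2}{w^2}\big(\langle W_b^\tau\rangle+\langle W_b^\tau\rangle'\big)\Big]. \tag{9}
$$

*Proof. Construction.* Draw $\omega$ from $P$ and $\omega'$ from $P'$ independently. Let $\zeta$ be the signed distance to $\partial\Omega$ in units of $w$, positive in $\Omega$.

Where $\zeta>5$, copy $\omega$, but replace each spin by a fresh uniform spin with probability $\sin^2\alpha_x$. The angle $\alpha$ equals $\pi/2$ for $|\zeta|\le5$, vanishes for $|\zeta|\ge6$, and is linear in between. Where $\zeta<-5$, do the same with $\omega'$.

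Where $|\zeta|\le5$, keep each dopant of $\omega$ with probability $\sin^2\beta_x$, and each dopant of $\omega'$ with probability $\cos^2\beta_x$. The angle $\beta$ rises linearly from $0$ at $\zeta=-1$ to $\pi/2$ at $\zeta=1$, and is constant beyond. Independently, declare dopants $x$ of $\omega$ and $x'$ of $\omega'$ *in conflict* with probability $\cos^2\theta(x-x')$, where

$$
\theta(y)=\frac\pi2\min\Big\{1,\frac{4\ln(1+|y|)}{\lambda}\Big\}.
$$

Erase each kept dopant of $\omega'$ that conflicts with a kept dopant of $\omega$. No site then holds two dopants. Put fresh uniform spins on the remaining sites with $|\zeta|\le5$. Let $Z$ be the law of the result.

Property (b) is immediate. Property (a) follows from the contraction property of $\mathcal D$. For (c), all terms of $h_b(Z)$ other than $K$ are bounded by $Cu(1+X_b+X_b')$, by (b) and Eq. (5). It remains to bound $K(Z)$.

Cover the layer $|\zeta|\le7$ by squares centered at points $x_0\in\partial\Omega$, spaced $w$ apart. Within distance $4w$ of each $x_0$ there is a $w\times w$ square $B$ on which $\zeta\le-1$. The output does not depend on the part of $\omega$ in $B$. A similar square exists for $\omega'$.

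*Bonds with $\zeta\ge3$.* The case $\zeta\le-3$ is symmetric. Let $A_{xy}$ be the image of $\Gamma_{xy}\otimes P'$ when the construction is applied to all sites other than $x,y$. Let $\bar A_{xy}$ be its average over the spin at $y$. In $Z$, the measure $\Gamma_{xy}$ becomes $A_{xy}\cos^2\alpha_y+\bar A_{xy}\sin^2\alpha_y$, plus a measure of mass at most $K_{xy}$ coming from excited sites. By Eq. (2),

$$
K_{xy}(Z)\le CK_{xy}+Cw^{-2}\,\mathcal D(A_{xy},\bar A_{xy}).
$$

For $\tau=0$, bound the last distance by $2\langle d_x\rangle$.

For $\tau=1$, choose a random box $b\subset B$ and random distinct sites $y',y''\in b$. Permute cyclically so that $y$ receives the content of $y'$. This changes $A_{xy}$ by at most $\|d_x(\Psi\circ\pi-\Psi)\|^2$ in $\mathcal D$. The changes inside $b$ do not affect the output. After averaging over $y',y''$, the weight of each spin value at $y$ is its frequency in $b$, which differs from $1/2$ by at most $s_b$. Hence

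$$
\mathcal D(A_{xy},\bar A_{xy})\le C\,\mathbb E\|d_x(\Psi\circ\pi-\Psi)\|^2+C\,\mathbb E\langle d_xs_b^2\rangle .
$$

Sum over the bonds within $9w$ of $x_0$ and divide by $w^2$. By Lemma 1, the first term gives at most $C\sum K$ over that square. For the second, use $\varrho_{b'}s_b^2\le2s_b^2+2(\sqrt{\varrho_{b'}}-1)^2$. It gives at most $C\delta w^{-2}\sum_{b'}\langle W^1_{b'}\rangle$ over the boxes meeting the square.

*Bonds with $|\zeta|\le4$.* Let the measures $C_x$ also record the contents of the sites with $|\zeta|>5$. Equality holds in Eq. (4) for $Z$, and

$$
C_x(Z)=A_x\sin^2\beta_x+A_x'\cos^2\beta_x .
$$

Here $A_x$ is the image of $C_x\otimes P'$ under the construction, including the erasures caused by the dopant at $x$. Similarly, $A'_x$ is the image of $P\otimes C'_x$, restricted to the event that the dopant at $x$ is not erased. By Eq. (2),

$$
K_{xy}(Z)\le2\mathcal D(A_x,A_y)+2\mathcal D(A'_x,A'_y)+Cw^{-2}\,1_{|\zeta(y)|\le2}\,\mathcal D(A_y,A_y').
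$$

The conflict variables are independent, so

$$
\mathcal D(A_x,A_y)\le2K_{xy}+C\langle d_x\rangle\,\delta\sum_{x'}|\theta(x-x')-\theta(y-x')|^2 .
$$

The analogous bound holds for $A'$, with the roles of the two configurations exchanged. Since $\sum|\nabla\theta|^2\le C/\lambda$, the conflict terms add up to at most $Cu\sum_S\langle\varrho_b\rangle$.

For the last term, first omit the conflicts involving $y$. Their range is $\delta^{-1/4}$, so the total error is at most $Cw^{-2}\delta^{3/2}\sum_S\langle\varrho_b\rangle\le Cu\sum_S\langle\varrho_b\rangle$.

Now compare $A_y$ with $\tau\delta Z$. For a box $b\subset B$, the marginal outside $b$ of $\ell^{-2}\sum_{x\in b}C_x$ is the marginal of $\delta\varrho_bP$. The construction ignores $\omega$ in $b$. Therefore

$$
\mathcal D(A_y,\tau\delta Z)\le2\,{\rm avg}_{b\subset B}\Big[{\rm avg}_{x\in b}\,\mathcal D(C_y,C_x)+\delta\big\langle(\sqrt{\varrho_b}-\tau)^2\big\rangle\Big].
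$$

Sum over $y$ within $4w$ of $x_0$ and divide by $w^2$. By Eq. (4) and the Poincaré inequality, the first term gives at most $C\sum K$ over that square. The second gives at most $C\delta w^{-2}\sum_b\langle W_b^\tau\rangle$. The same estimate holds for $A'_y$.

The covering squares have bounded overlap, and $\delta\asymp uL^2$. Equation (5) now gives Eq. (9). ∎

### D. Phase transitions

We can now prove the theorem. The argument is of Peierls type. We suppose that the energy is not linear in the density, locate the interfaces in a state of intermediate density, and remove them to lower the energy.

*Normalization.* Let $\phi(\varrho)$ be the minimum of $H(P)/(u|\mathbb T|)$ over states whose mean value of $q_x$ is $\varrho\delta$. This function is convex. It converges as $|\mathbb T|\to\infty$, since it is a Legendre transform of the ground state energy. Minimizers may be taken translation invariant.

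Fix a small $p>0$. By Lemmas 2 and 4, $\phi=o(1)$ on $[0,1-p]$. Changing $\nu$ by $o(g\delta)$ and the constant by $o(u)$, we may arrange that

$$
\phi(p)=\phi(1-p)=0,\qquad\phi(1/2)=-\Delta .
$$

All the lemmas still apply, and $0\le\Delta\le\epsilon$. By convexity, $\phi\ge-2\Delta$ everywhere, and $\phi\ge0$ outside $(p,1-p)$. We show that $\Delta\to0$ as $|\mathbb T|\to\infty$, at fixed small $t/U_0$.

Suppose that the limit is $\Delta_\infty>0$, and put $R=\lceil10\epsilon/\Delta_\infty\rceil$. Take a large torus whose side is divisible by $RL$ and by $10w$ for every integer $w\le L$. Let $\mathcal N=|\mathbb T|/L^2$ be the number of points. Distances between points are now counted in units of $L$.

Let $P$, $P^{(0)}$ and $P^{(1)}$ be translation invariant minimizers at $\varrho=1/2$, $p$ and $1-p$. In $P^{(\tau)}$ we have $h_b=0$ and $X_b=\epsilon$. Equation (5) gives $\langle|\varrho_b-1_{N_b>0}|\rangle=o(1)$ in these states, and hence $\langle W_b^\tau\rangle\le Cp$.

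*Locating the interfaces.* To *examine* a point $z$, toss a coin that shows $\tau_z=1$ with probability $\sin^2\vartheta(F_z)$, and $\tau_z=0$ otherwise. Then condition the state on the outcome. The angle $\vartheta$ rises linearly from $0$ at $F=1/3$ to $\pi/2$ at $F=2/3$, and is constant beyond.

On average, this multiplies each off-diagonal term of the energy by the cosine of the change in $\vartheta$. This is the IMS localization formula [17]. Dopant-spin exchanges change $F_z$ by at most $C/(\delta L^3)$, and their total weight near $z$ is at most $C\delta L^2(1+X(z))$. Other hops change $F_z$ by at most $C/\lambda$, and have total weight at most $CuL^2(1+X(z))$. The mean energy therefore rises by at most

$$
C\lambda^{-2}uL^2(1+X(z))\le\epsilon\,uL^2(1+X(z)). \tag{10}
$$

After the examination, and after any later conditioning, Lemma 3 gives $\langle W^{\tau_z}(z)\rangle\le CX(z)$. Since $W^0_b+W^1_b\ge1/2$, there is a constant $c_0\in(0,1]$ with the following property. Two examined points at distance one with different outcomes satisfy $X(z)+X(z')\ge2c_0$.

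Starting from $P$, first examine all points on the lines of a square grid of spacing $R$. Let $\mathcal B$ be initially empty, and let $a_*$ be a constant fixed below. Whenever an examined point $z\notin\mathcal B$ has $X(z)\ge c_0$ in the current state, add it to $\mathcal B$. Then examine all unexamined points within distance $a_*$ of it. This process terminates.

From now on $X(z)$ refers to the final state, and $\mathbb E$ averages over the outcomes. Put $\bar n=\mathbb E|\mathcal B|$. By convexity, conditioning can only increase $X(z)$ on average, so $\mathbb E\sum_{z\in\mathcal B}X(z)\ge c_0\bar n$. Every other examined point ends with $X(z)<c_0$. If $\bar n>0$, define

$$
G(a)=\bar n^{-1}\,\mathbb E\sum_{{\rm dist}(z,\mathcal B)\le a}X(z).
$$

Then $c_0\le G(0)\le G(a)\le G(0)+Ca^2$ for $a\le a_*$. By Eq. (10) and the same convexity, all examinations together cost at most

$$
uL^2\big[4\epsilon\mathcal N/R+\epsilon\bar n\,(Ca_*^2+G(0))\big]. \tag{11}
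$$

The examined set is connected and contains the grid. Each nearest-neighbor component of unexamined points is therefore enclosed by a single cycle of the dual lattice. The points just outside this cycle are examined and lie outside $\mathcal B$. Consecutive ones are at distance at most one, so they all have the same outcome. Assign that outcome to the whole component. Every point now has a type $\tau_z$, and nearest neighbors outside $\mathcal B$ have equal types.

*Removing the interfaces.* Take $10\le a\le a_*/4$ and an integer $w\le L/100$. Choose $r$ uniformly in $[2aL,3aL]$; this average over layers is De Giorgi's device [18]. We include it in $\mathbb E$.

Let $\Omega_\tau$ consist of the grid squares of side $10w$ whose centers are farther than $r$ from $\mathcal B$ and whose nearest point has type $\tau$. Apply Lemma 5 to keep the final state in $\Omega_\tau$ and put $P^{(\tau)}$ outside. Call the result $Z^\tau$.

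A box away from $\mathcal B$ carries the final state in one of $Z^0,Z^1$, and a state with $h_b=0$ in the other. The remaining boxes lie within $(3a+1)L$ of $\mathcal B$ and include all those within $(a+3)L$. Their original energy $u(X_b-\epsilon)$ is removed. This gains at least $uL^2\bar n\,[c_1G(a)-C\epsilon a^2]$ on average.

A box can lie in a joining layer only if its nearest point is at a distance in $(a,4a]$ from $\mathcal B$. It then does so with probability at most $Cw/(aL)$, and that point has been examined with the appropriate outcome. Put $\eta=aw/L$. Lemmas 3 and 5 bound the mean cost of the layers by

$$
C_1uL^2\bar n\Big[\eta+\frac{G(4a)-G(a)+a^2p}{\eta}\Big]. \tag{12}
$$

Choose $\eta=c_2\min\{G(a),a\}$, up to rounding $w$, with $c_2\le\min\{1/100,\,c_1/(4C_1)\}$. Put $c_3=c_1c_2/(4C_1)$. The terms of (12) not containing $p$ use at most half of $c_1G(a)$, provided that

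$$
G(4a)-G(a)\le c_3\,G(a)\min\{G(a),a\}. \tag{13}
$$

Some $a=10\cdot4^i\le a_*/4$ satisfies Eq. (13) if the constant $a_*$ is large enough. Otherwise each step $a\to4a$ multiplies $G$ by at least $1+c_3c_0$. After boundedly many steps, $\min\{G(a),a\}\ge64/c_3$, and each further step multiplies $G$ by at least $64$. Then $G(a)\ge c\,G(0)a^3$, which contradicts $G(a)\le G(0)+Ca^2$ for large $a$.

With this choice, $L/w$ is bounded, as Lemma 5 requires. Take $p$ small in terms of $a_*$, and then $t/U_0$ small. Since $4\epsilon/R\le\Delta/2$, the gain and Eqs. (11) and (12) give

$$
\mathbb E[H(Z^0)+H(Z^1)]\le uL^2\big[-\tfrac12\Delta\mathcal N-c\,\bar n\big]. \tag{14}
$$

This also holds if $\bar n=0$, when there are no layers. Each energy on the left is at least $-2\Delta uL^2\mathcal N$. Hence

$$
\bar n\le C\Delta\mathcal N\le C\epsilon\,\mathcal N/R. \tag{15}
$$

*Densities of the new states.* We must check that the assigned types also describe the unexamined points. In an $R\times R$ cell of the grid, let $\bar\tau$ be the mean type and $m$ the number of neighboring pairs of unequal type. The discrete $L^1$ Poincaré and trace inequalities give

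$$
\sum_{\rm cell}|\tau_z-\bar\tau|\le CRm,\qquad\sum_{\partial\,{\rm cell}}|\tau_z-\bar\tau|\le Cm .
$$

Each unequal pair meets $\mathcal B$. By Eq. (15), the mean of $|\tau_z-\bar\tau|$ is $O(\epsilon)$, both over the cells and over their boundaries.

In $P$ we have $X(z)\le\epsilon$. Lemma 3 and Eq. (8) show that $F_z$ is within $o(1)$ of $\{0,1\}$ in mean. So on the grid lines, $|F_z-\tau_z|$ has mean $o(1)$. It follows that $\langle|F_z-F_{z'}|\rangle=o(1)$, on average over pairs of points on one horizontal side of a cell.

By translation invariance of $P$, the same holds on average over all horizontal displacements of size at most $R/2$. Now compare an arbitrary point with its projection on the nearer vertical side of its cell. The triangle inequality shows that $|F_z-\tau_z|$ has mean $o(1)$ over all points.

The functions $\chi(\cdot-z)$ sum to one, and the $a_*$-neighborhood of $\mathcal B$ has mean volume fraction $o(1)$. Thus, up to $o(\delta|\mathbb T|)$, the set $\Omega_1$ contains $\delta\,\mathbb E|\Omega_1|$ dopants on average, and the rest of the lattice contains none. The total is $\delta|\mathbb T|(1/2+o(1))$. Hence $\Omega_0$ and $\Omega_1$ each have mean volume fraction $1/2+o(1)$.

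By Lemma 5(a,b), the averaged states $\mathbb EZ^0$ and $\mathbb EZ^1$ have

$$
\varrho=p/2+o(1)\qquad\text{and}\qquad\varrho=1-p/2+o(1).
$$

Excited sites do not affect this, since $\langle v_x\rangle=O(u^2)$. Both values lie outside $(p,1-p)$, where $\phi\ge0$. By convexity, the left side of Eq. (14) is nonnegative. Its right side is negative, which is a contradiction.

So $\Delta_\infty=0$, and the limiting $\phi$ is exactly linear on $[p,1-p]$. A linear segment of $\phi$ is a kink of $e(\mu)$. The kink lies at $\nu=-2g\delta(1+o(1))$, which is the stated $\mu_*$.

At the endpoints of the maximal linear segment, minimizers have $X_b=o(1)$. By Eq. (5), these endpoints lie in $[-o(1),1+o(1)]$. Since $p$ can be taken arbitrarily small, they tend to $0$ and $1$. This completes the proof of the theorem. ∎

## IV. Conclusion

We have proved that the spin-1/2 bosonic Hubbard model on the square lattice has first order transitions at both edges of every odd Mott lobe, for every $0<U_2/U_0<1$ and small $t/U_0$. First order transitions in this model are therefore not restricted to even lobes, and they occur already at $\rho=1$. The jump is controlled by the zero-point energy $u$ of the easy-plane exchange. This energy comes from correlations between sites, which single-site MFT discards.

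The result does not conflict with the continuous transition seen numerically at the tip of the $\rho=1$ lobe [2,6]. It concerns the base of the lobe, where the jump tends to zero with $t$ and large lattices would be needed to resolve it.

Several points remain open. The proof gives no explicit threshold for $t/U_0$, and it does not locate the ends of the first order lines. It places the less doped phase within $o(\delta)$ of the integer density, but does not show that its density is exactly $k$. It does not establish superfluid long-range order in the more doped phase. The discontinuity itself depends on neither of these last two properties.
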